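# Preprocessing Lines and Overlapping Polygons for Convex Hulls, Optimally

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of $n$ points in the plane is known to lie in a given region, and that the regions may be preprocessed before the points are revealed. When the regions are lines, Ezra and Mulzer showed that after $O(n^2)$ preprocessing the convex hull of the points can be found in $O(n\,\alpha(n)\log^* n)$ expected time. We reduce this to the optimal $O(n)$, with the same preprocessing.

More generally, we handle any family of polygonal regions of constant complexity, with no restriction on size, shape or overlap. After $O(n^2)$ preprocessing we reconstruct the hull in $O(n+\log N)$ expected time, where $N$ is the number of combinatorially different hulls that the family allows. For every family, this is optimal among comparison-based algorithms that read all the points.

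For disks, Löffler and Raichel store a supersequence of all possible hulls. For lines, no single supersequence of linear length exists. We instead trace the hull of a sample through the lines during the reconstruction, using short windows that are prepared in advance.

## 1 Introduction

**Preprocessing framework.** Let $\mathcal R=(R_1,\dots,R_n)$ be a family of regions in the plane. A *realization* of $\mathcal R$ is a sequence $P=(p_1,\dots,p_n)$ with $p_i\in R_i$. In the model of Held and Mitchell [15] and Löffler and Snoeyink [20], an algorithm first sees only $\mathcal R$ and builds a data structure. This is the *preprocessing phase*. In the *reconstruction phase* it receives $P$, and should compute a structure on $P$ faster than it could from scratch.

**Convex hull.** The convex hull can be reconstructed in linear time when the regions are disjoint unit disks [15], disjoint polygons [17], or unit disks of bounded overlap [7, 18]. In each of these cases, a region meets few others.

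Ezra and Mulzer [14] studied lines and segments, where every two regions may cross. With quadratic preprocessing, they reconstruct the hull in $O(n\,\alpha(n)\log^* n)$ expected time, where $\alpha$ is the inverse Ackermann function. Their bound is $O(n\,\alpha(n))$ if the points are chosen without knowledge of the random choices in the data structure. They also show that sorting the points by $x$-coordinate still takes $\Omega(n\log n)$ time, so sorting cannot lead to a faster algorithm. To our knowledge these bounds have not been improved, and it has remained open whether linear time is possible.

**Universal optimality.** If $n$ regions share an open set, preprocessing does not help. For overlapping regions one therefore asks for a *universally optimal* algorithm, whose running time on each family $\mathcal R$ matches the best worst-case time possible for that family. Such algorithms are known for sorting intervals [16] and, since recently, for the Pareto front of unit squares [4]. For the convex hull of overlapping polygons, the best known algorithm is within a factor $O(\log^3 n)$ of this goal [5]; see the survey table in [4].

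### 1.1 Contribution

**Optimal reconstruction.** Let $N$ be the number of different vertex sequences that occur as the convex hull of a realization of $\mathcal R$. An algorithm that learns about $P$ through binary tests needs $\Omega(\log N)$ tests in the worst case. By Yao's principle, the same holds in expectation for randomized algorithms.

We achieve $O(n+\log N)$ expected time for all polygonal regions of constant complexity, and $O(n)$ for lines and segments. The preprocessing is deterministic, and the realization may be chosen with full knowledge of the data structure. Section 3.3 states the results formally.

**Crossing sequences.** Löffler and Raichel [18] preprocess disks into a sequence that contains every possible hull as a subsequence. They list the disks in the order in which they meet the strips along a fixed reference polygon. The true points are then only locally out of order, and stretches that cannot change may be skipped.

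We also use a reference polygon, but choose it after seeing $P$, as the hull of a sample. Our sequence lists the boundary lines of the regions in the order in which they cross this polygon. Three things make this work.

1. Every such sequence can be cut into $o(n)$ pieces, each of which draws its lines from two small, precomputed sets. Inside such a set, the arrangement of *every* subset of the lines is available by table lookup (Section 4).
2. With few exceptions, a point can affect only one piece. This loosely resembles the smoothness condition of [18] (Section 5.3).
3. If a convex polygon meets all the regions, then the cost of searching along it is paid for by $\log N$ (Section 2). A suitable polygon can be found in linear time (Section 5.1).

Finding conflicts by tracing the hull of a sample through the arrangement is the method of Ezra and Mulzer [14]. Appendix A credits the other tools that we use.

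### 1.2 Limitations & Open Problem

We work on a real RAM with $O(\log n)$-bit integers for addressing, and with a source of uniformly random integers. Logarithms are binary, and $n$ is larger than a suitable constant.

**Reading the input.** Our algorithm reads all $n$ points. Some recent algorithms avoid this and can run in sublinear time [5, 18]. We do not claim that the additive term $n$ is optimal in their model.

**Randomization.** Our output is always correct, but the time bound holds only in expectation.

**Open Problem 1.** Can $n$ lines be preprocessed so that the convex hull of any realization can be computed in $O(n)$ time deterministically?

**General position.** In all realizations, including those counted by $N$, the points have distinct $x$-coordinates and no three are collinear. We make no such assumption on the regions.

### 1.3 Organization

Section 2 gives a lower bound on $N$. Section 3 introduces crossing sequences and states the results. Section 4 describes the preprocessing phase, and Section 5 the reconstruction phase. Section 6 lists directions for further work.

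## 2 Counting the Hulls of Polygonal Regions

A *polygonal region of constant complexity* is a union of $O(1)$ sets, each an intersection of $O(1)$ closed halfplanes. Points, segments, lines and unbounded polygons are all allowed. We report a convex hull as the sequence of indices of its vertices, clockwise from the leftmost one, and $N$ counts these sequences.

We cut each region into $O(1)$ *trapezoids* of the form
$$\{(x,y): x^-\le x\le x^+,\ f(x)\le y\le c(x)\}.$$
Here the *floor* $f$ and the *ceiling* $c$ are lines with $f\le c$ on $[x^-,x^+]$, and any of the four constraints may be absent.

Fix a realization $P$. Let $\tau_i$ be a trapezoid of $R_i$ that contains $p_i$, with parameters $x_i^-,x_i^+,f_i,c_i$. We treat only the upper hull, since the lower hull follows by reflection.

Write $U(S)$ for the upper hull of a set $S\subseteq P$. We call such a curve a *chain*, and also view it as a concave function or as its set of vertices. For a chain $K$, let $K^\downarrow$ be the set of points on or vertically below it. A point *sees* an edge if it lies strictly above the line of that edge. Concavity gives the following facts.

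**Observation 2.** Let $p$ lie in the $x$-range of a chain $K$. The edges that $p$ sees are consecutive. There is such an edge if and only if $p$ is above $K$, and in that case $p$ sees the edge that spans $x(p)$.

**Definition 3.** A chain $K$ is *feasible* if it runs from the leftmost to the rightmost point of $P$ and $K^\downarrow$ meets every $\tau_i$. For any chain $K$, let $w_i(K)$ be the number of its vertices in the interior of $\tau_i$, and put
$$\Phi(K)=\sum_{i=1}^n\log\bigl(1+w_i(K)\bigr).$$
Let $\Phi^*$ be the maximum of $\Phi(K)$ over all feasible chains.

If $B$ is feasible, then so is $U(B\cup S)$ for every $S\subseteq P$. Our algorithm will take $O(n+\Phi^*)$ expected time, and we now bound $\Phi^*$ in two ways.

**Lemma 4.** $\Phi^*\le\log N+3n$.

*Proof.* Let $K$ be feasible, with $h\le n$ vertices, and let $J=\{i:w_i(K)\ge1\}$. An *assignment* chooses, for each $i\in J$, a vertex of $K$ in the interior of $\tau_i$. There are $\prod_{i\in J}w_i(K)$ assignments. We turn each into a realization.

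For each vertex $v$, fix a nonvertical line $\ell_v$ that touches $K^\downarrow$ only at $v$. Let $\eta>0$ be small. Place the points assigned to $v$ at distinct positions on the arc
$$y=\ell_v(x)+\eta-(x-x(v))^2,\qquad |x-x(v)|\le\eta .$$
They lie in their trapezoids. Place each point with $i\notin J$ anywhere in $\tau_i\cap K^\downarrow$.

The tangent to the arc at an assigned point passes strictly above $v$ and above the rest of the arc, and it tends to $\ell_v$ as $\eta\to0$. For small $\eta$, all other points therefore lie strictly below it. So all points with index in $J$ are vertices of the upper hull.

To restore general position, move the $i$th point a fraction $t$ of the way to $p_i$, for every $i$. The points stay in their trapezoids. Each degeneracy is a polynomial equation in $t$ that fails at $t=1$, so a small generic $t$ avoids all of them. It also keeps the assigned points on the upper hull, in the same order.

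The hull of this realization determines the left-to-right order of $J$. That order and the number of points assigned to each vertex determine the assignment. Hence
$$\prod_{i\in J}w_i(K)\le N\binom{|J|+h-1}{h-1}\le N\cdot4^n .$$
The lemma follows because $\log(1+w)\le1+\log w$ for $w\ge1$. ∎

The *interior ply* of $\mathcal R$ is the largest number of regions whose interiors have a common point. For lines and segments it is $0$.

**Lemma 5.** If the interior ply is $\Delta$, then $\Phi^*\le n\log(1+\Delta)$.

*Proof.* We have $\sum_i w_i(K)\le n\Delta$, and the logarithm is concave. ∎

## 3 The Preprocessing Framework: Definitions, Preliminaries, and Results

### 3.1 Supersequences

We first show that the method of [18] cannot be applied to lines unchanged.

**Observation 6.** There are families of $n$ lines for which any sequence that contains every possible upper hull as a subsequence has length $\Omega(n^{3/2}/\log n)$.

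*Proof.* Take the $n=s^2$ lines $y=ax+b$ with $a,b\in\{1,\dots,s\}$. For an irrational $t\in(0,1)$ and small $\eta>0$, place the points on the arc $x=t-\eta y^2$, $y>0$, close to the line $x=t$. All of them are on the upper hull, in order of decreasing $at+b$.

Consider a common subsequence of the orders for $t$ and $t'>t$. The quantity $a(t+t')/2+b$ has a range of length at most $2s$, and each step along the subsequence decreases it by at least $(t'-t)/2$. So the subsequence has length at most $1+4s/(t'-t)$.

Now take $m$ values of $t$, spaced $1/m$ apart. By inclusion–exclusion, a supersequence of their orders has length at least $mn-O(sm^2\log m)$. Choose $m$ to be a small multiple of $s/\log s$. ∎

Let $L$ be the set of floors of all trapezoids, so $|L|=O(n)$.

**Definition 7.** The *crossing sequence* $\Xi(K)$ of a chain $K$ lists the crossings of $K$ with the lines of $L$, from left to right.

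Degeneracies here are removed by symbolic perturbation [12]. We raise the chain by an infinitesimal amount, and we perturb the lines once and for all by much smaller amounts. The lines are then in general position and all crossings are proper. A vertex of the chain lies above a perturbed line exactly when it lies on or above the original line. The perturbation is used only for arrangements and crossings.

Each line occurs at most twice in $\Xi(K)$. If the regions are nonvertical lines, then $\Xi(U(P))$ is a supersequence, of length at most $2n$, of the inner vertices of $U(P)$. We do not know $U(P)$, so we will use the crossing sequence of a chain that is close to it.

### 3.2 Zones

We use two published bounds.

**Theorem 8.** Let $C$ be a convex set in an arrangement of $s$ lines, and consider the faces that meet the boundary of $C$.

(a) These faces have $O(s\,\alpha(s))$ edges and vertices in total [11].

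(b) Their parts outside $C$ have $O(s)$ edges in total [22]; see also [2].

**Lemma 9.** Given an arrangement of $s$ lines and a chain $K$ with $h$ vertices, we can find their crossings from left to right in $O(s+h)$ time. With each crossing we obtain the edge of $K$ and the edge of the arrangement that contain it.

*Proof.* Locate the first vertex of $K$ in $O(s)$ time, and follow $K$ to the right. In the current face $F$, keep a pointer to the edge of $F$ that is hit by the rightward extension of the current edge of $K$. An unbounded face gets a dummy edge at infinity. If the hit lies on the current edge of $K$, report a crossing and enter the next face. Otherwise go to the next edge of $K$.

The face $F$ is convex and $K$ turns clockwise. So the pointer starts at the edge through which $K$ enters $F$, moves only clockwise, and never passes the edge through which $K$ leaves. The edges it passes bound a component of $F\setminus K^\downarrow$, and different visits give different components. By Theorem 8(b), the pointer makes $O(s)$ moves in all. The first and last visits cost $O(s)$ each. ∎

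### 3.3 Problem Statement & Results

**Problem 10.** Preprocess $n$ polygonal regions of constant complexity so that the convex hull of any realization can be computed as fast as these regions allow.

**Theorem 11.** Let $\mathcal R$ be a family of $n$ polygonal regions of constant complexity that allows $N$ different hulls. We can preprocess $\mathcal R$ deterministically in $O(n^2)$ time and space, so that the convex hull of any realization can be computed in $O(n+\log N)$ expected time.

The expectation is only over the random choices of the reconstruction phase. The same algorithm satisfies an explicit bound.

**Theorem 12.** If $\mathcal R$ has interior ply $\Delta$, the expected reconstruction time is $O(n\log(2+\Delta))$. In particular, it is $O(n)$ for lines and segments.

Split the regions into groups of size $m$, apply Theorem 12 to each group, and merge the resulting hulls in pairs. This gives a trade-off.

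**Corollary 13.** For $1\le m\le n$, we can preprocess $n$ lines or segments in $O(nm)$ time and space, with expected reconstruction time $O(n\log(2n/m))$.

## 4 The Preprocessing Phase

We sort all trapezoids by left side, by right side, and by the slope of the floor. We also build the arrangement $\mathcal A$ of $L$, in $O(n^2)$ time [13]. This section describes the one remaining structure. Throughout, $k=\lfloor\log^{1/3}n\rfloor$.

### 4.1 Windows

*Level* $t$ of $\mathcal A$ is the curve that follows the $t$th lowest line at every abscissa. Each edge lies on one level, and each vertex on two consecutive levels. *Band* $b$ consists of levels $(b-1)k+1,\dots,bk$.

**Definition 14.** Sweep a band from left to right. Cut it whenever a line is about to enter that would be the $(4k+1)$st distinct line in the band since the previous cut. The parts between the cuts are *windows*.

A window $W$ has an open $x$-interval and a set $L(W)$ of at most $4k$ lines that appear in it. It is *complete* if it is not the last window of its band. An edge of $\mathcal A$ *overlaps* $W$ if it lies in the band of $W$ and its $x$-range meets the interval of $W$.

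We *charge* a window $W$ to every vertex that lies on a level of an adjacent band and has its abscissa in the interval of $W$.

**Lemma 15.** Each complete window is charged to at least $k^2/2$ vertices, and each vertex is charged at most four times. Hence there are $O(n^2/k^2)$ windows.

*Proof.* A complete window has $4k$ lines. At its start, at most $3k$ lines lie in its band or in the two adjacent bands. So at least $k$ of its lines traverse an entire adjacent band during its interval. Each of them passes at least $k$ vertices of that band, and a vertex lies on two lines. This gives $k^2/2$ vertices.

A vertex lies in at most two bands, each of which has at most two neighbors, so it is charged at most four times. Finally, there are $O(n^2)$ vertices and $O(n/k)$ incomplete windows. ∎

A chain *touches* a window if it crosses an edge that overlaps the window.

**Lemma 16.** Every chain $K$ touches $O(n\,\alpha(n)/k)$ windows.

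*Proof.* Let $Y$ be the set of vertices charged by complete windows that $K$ touches. By Lemma 15, it suffices to show that $|Y|=O(nk\,\alpha(n))$.

Let $y\in Y$ be charged by $W$, and let $K$ cross an edge $g$ that overlaps $W$ at the point $z$. Walk from $z$ along $g$ into the interval of $W$, then along the level of $g$ to the abscissa of $y$, and then vertically to $y$. The first two parts of this path meet only lines of $L(W)$. The last part meets at most $2k$ lines. So the path meets at most $6k$ lines.

Sample each line of $L$ independently with probability $1/k$. With probability at least $k^{-2}(1-1/k)^{6k}=\Omega(k^{-2})$, the two lines through $y$ are sampled and no other line that meets the path is sampled. In that case $y$ is a vertex of a face of the sampled arrangement that meets $K$. By Theorem 8(a), the expected number of such vertices is $O(n\,\alpha(n)/k)$. Thus $|Y|/k^2=O(n\,\alpha(n)/k)$. ∎

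### 4.2 Computation of the Windows

**Lemma 17.** In $O(n^2)$ time and space we can store the following.

(a) For each window $W$: an array that holds $L(W)$, and a pointer to a table. Given any subset of $L(W)$ as a bit mask, the table returns the arrangement of that subset in constant time.

(b) For each edge $g$ of $\mathcal A$: its band, the first window that it overlaps, and, for each window $W$ that it overlaps, the position of its line in the array of $W$.

*Proof.* Extract the levels by walking through $\mathcal A$. Lines enter a band only at vertices of its lowest and highest levels. Merging these two levels, and marking lines with time stamps, gives the windows of the band. For each window in turn, sort its lines by slope, record their positions, and advance each of the $k$ levels to the end of the window.

Each cut splits at most $k$ edges, so there are $O(n^2)$ overlapping pairs of an edge and a window. This gives (b) and the arrays in $O(n^2)$ time.

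For each window, build the arrangement of $L(W)$ in $O(k^2)$ time. Its *code* lists, for each line in order of slope, the order in which the other lines cross it. The code determines the combinatorial arrangement of $L(W)$ and of all its subsets, with lines named by their positions in the array. Insert the code into a trie, in $O(k^2)$ steps. By Lemma 15, this takes $O(n^2)$ time over all windows.

There are only $(4k)^{O(k^2)}=n^{o(1)}$ different codes. For each code that occurs, build one table that holds the arrangements of all of its at most $2^{4k}$ subsets. The trie and the tables take $n^{o(1)}$ time and space. The tables are purely combinatorial. When coordinates are needed, we compute them in constant time from the array of the window. ∎

### 4.3 Cutting a Crossing Sequence

If we remove some edges from a chain, called *separators*, we call the remaining maximal subchains *pieces*. A piece may be a single vertex.

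**Lemma 18.** Given a chain $K$, we can choose $O(n\,\alpha(n)/k)$ separators in $O(n)$ time, so that the lines crossing any one piece are contained in $L(W)\cup L(W')$ for two windows $W,W'$. We also obtain these windows and the positions of the lines in their arrays.

*Proof.* Compute $\Xi(K)$ by Lemma 9. The *window of a crossing* $z$ on an edge $g$ of $\mathcal A$ is the window in the band of $g$ that contains $x(z)$. At a cut, take the later window.

To find these windows, keep one pointer per band. At the crossing $z$, let the pointer of its band jump to the first window that overlaps $g$, unless it is already further right. Then advance it one window at a time until it reaches $x(z)$. Pointers only move right, and $K$ touches every window that is passed by single steps. By Lemma 16 the total time is $O(n)$. Lemma 17(b) supplies the positions.

Mark every $k$th crossing, and mark the first crossing of each window. The separators are the edges of $K$ that contain a marked crossing. By Lemma 16 there are $O(n\,\alpha(n)/k)$ of them.

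The crossings on one piece are consecutive and unmarked, so there are fewer than $k$ of them. Successive crossings lie on the boundary of a common face, so their levels differ by at most one. The piece therefore has crossings in at most two bands. Within one band they all have the same window, since otherwise the first crossing of the later window would lie on the piece. ∎

## 5 The Reconstruction Phase

We begin by finding the trapezoids $\tau_i$ and extracting their three sorted lists, in $O(n)$ time.

Chains are kept as doubly linked lists. If a point $p$ sees a known edge, we *insert* $p$ by walking in both directions from that edge, deleting the edges that $p$ sees, and adding two new edges. This costs $O(1)$, plus $O(1)$ per deleted vertex.

### 5.1 A Feasible Chain

**Lemma 19.** A feasible chain can be computed in $O(n)$ time.

*Proof.* Start with the segment $K$ from the leftmost to the rightmost point of $P$. The trapezoids of these two points, and all trapezoids without a floor, already meet $K^\downarrow$. We handle the others in two passes. The set $K^\downarrow$ only grows, so a trapezoid that meets it once does so forever.

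*First pass.* Process the trapezoids by decreasing slope of the floor. Keep a pointer to a vertex $t$ of $K$ that maximizes $y-f_i(x)$. As the slope decreases, this pointer moves right.

If $t$ is strictly below $f_i$, consider the edge at $t$ on the side of $p_i$. On that side its line is strictly below $f_i$, so $p_i$ sees it. Insert $p_i$, which then becomes the maximizing vertex. All vertices between $p_i$ and $t$ are deleted, so the number of vertices to the right of the pointer grows by at most one.

If $t$ is on or above $f_i$ and $x(t)\in[x_i^-,x_i^+]$, then $\tau_i$ already meets $K^\downarrow$. In the remaining case, record $t_i=t$, and queue the lower corner of $\tau_i$ that is nearer to $t_i$ in the $x$-direction.

*Second pass.* Process the queued corners from left to right, using the sorted lists. Keep a pointer to an edge $e$ that spans the abscissa of the current corner. If the corner is on or below $e$, then $\tau_i$ meets $K^\downarrow$.

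Otherwise the line of $e$ is strictly below $f_i$ at the corner. At $x(t_i)$ it is on or above $f_i$, because $t_i\in K^\downarrow$. Hence it is strictly below $f_i$ on all of $[x_i^-,x_i^+]$, and $p_i$ sees $e$. Insert $p_i$ and move the pointer to the appropriate new edge. Again at most one vertex is added to the right of the pointer.

Each pass makes $O(n)$ insertions, deletions and pointer moves. ∎

### 5.2 Locating and Inserting Points

To *locate* a point in a chain means to find an edge that it sees, or to conclude that it lies below the chain. Note that the vertices of a chain on or above any given line are consecutive.

**Lemma 20.** Let $G$ be a chain with $h$ vertices, stored in an array. Let $A\subseteq P\setminus G$ lie in its $x$-range. Suppose that we have the three sorted lists for $A$ and, for each $p_i\in A$, the range of vertices on or above $f_i$. Then we can locate all points of $A$ in time
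$$O\Bigl(h+|A|+\sum_{p_i\in A}\log\bigl(1+w_i(G)\bigr)\Bigr).$$

*Proof.* Write $G=(g_1,\dots,g_h)$ and merge the three lists with $G$. For each $p_i$, this gives the ranks of $x_i^-$ and $x_i^+$, and hence the range $V$ of vertices with $x_i^-<x<x_i^+$. It also gives a vertex that maximizes $y-f_i(x)$.

If $p_i$ does not lie between two vertices of $V$, these ranks identify the edge that spans $x(p_i)$, and we test that edge. Otherwise, let $I$ be the range of vertices of $V$ on or above the floor, with $I=V$ if there is no floor. There are three cases.

*Case 1: $I$ is empty.* Clamping the maximizing vertex to $V$ gives a vertex $t$ that maximizes $y-f_i(x)$ within $V$. It is strictly below $f_i$. As in Lemma 19, $p_i$ sees the edge at $t$ on the side of $p_i$.

*Case 2: $I=(g_a,\dots,g_b)$, and $p_i$ is left of $g_a$ or right of $g_b$.* Say it is left of $g_a$. Then $g_{a-1}\in V$ is strictly below $f_i$, so the line of $g_{a-1}g_a$ is strictly below $f_i$ to the left of $g_{a-1}$. Either this edge spans $x(p_i)$, or $p_i$ sees it. In both cases, testing this edge locates $p_i$.

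*Case 3: $p_i$ lies between $g_a$ and $g_b$.* Probe $g_a,g_{a+1},g_{a+2},g_{a+4},\dots$, capping the index at $b$. Stop at the first probe that is right of $p_i$, or is on or above the ceiling. If it is right of $p_i$, a binary search up to this probe finds the edge that spans $x(p_i)$. Otherwise run the symmetric search from $g_b$. If that search also stops without passing $p_i$, then $p_i$ lies between two vertices on or above its ceiling, so it is below $G$.

It remains to bound the cost of Case 3. Suppose that the probes at offsets $2^r$, $2^{r+1}$ and $2^{r+2}$ do not stop a search. They are then strictly below the ceiling. The vertices on or above the ceiling are consecutive, so they avoid one of the two stretches between these probes. That stretch has at least $2^r+1$ vertices, all in $I$, and at most two of them lie on the floor. Thus $w_i(G)\ge2^r-1$. The probes and the binary search therefore take $O(1+\log(1+w_i(G)))$ time. ∎

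By Lemmas 9 and 20, all points of $P$ can be located in a feasible chain in $O(n+\Phi^*)$ time. The next lemma is a form of randomized incremental construction [10].

**Lemma 21.** Let $B$ be a chain, and let $q_1,\dots,q_m$ be points in its $x$-range, in uniformly random order. Put $H_t=U(B\cup\{q_1,\dots,q_t\})$, and let $0\le s<t\le m$. Once $q_{s+1},\dots,q_t$ are located in $H_s$, we can turn $H_s$ into $H_t$ in expected time $O\bigl(t\log\frac{2t}{s+1}\bigr)$, plus $O(1)$ per deleted vertex.

*Proof.* Discard the points below $H_s$, attach each other point to an edge that it sees, and insert the points in order. When an edge is deleted, test each point attached to it against the two new edges. Attach the point to a new edge that it sees, or discard it if it sees neither.

Discarding is correct. Suppose that a point sees both a deleted edge and a surviving one. By Observation 2, it sees both old edges at one of the two tangent vertices. The new edge at that vertex has a slope between theirs, so the point sees it too.

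Now suppose that $q_{r'}$ is reattached when $q_r$ is inserted, where $r<r'$. Then it sees the new edge on its own side of $q_r$. Hence, as viewed from $q_r$, it is the highest of $q_1,\dots,q_{r-1},q_{r'}$ on that side. Given $q_r$ and this set of $r$ points, at most two members of the set have this property. So the probability is at most $2/r$. The expected number of reattachments is at most $\sum_{r=s+1}^t2t/r$, which gives the bound. ∎

**Lemma 22.** Given a feasible chain $B$ and a set $Q\subseteq P$, we can compute $U(B\cup Q)$ in expected time $O(n+\Phi^*+|Q|\log\log n)$.

*Proof.* Remove the vertices of $B$ from $Q$, order the rest randomly, and let $s=\lceil|Q|/\log n\rceil$. Locate the first $s$ points and insert them by Lemma 21. Then do the same with the remaining points.

Both locations take place in feasible chains, and cost $O(n+\Phi^*)$. The insertions cost $O(n+s\log 2s)=O(n)$ and $O(n+|Q|\log\log n)$, respectively. ∎

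### 5.3 Splitting into Pieces

Let $\lambda=\lceil\log\log n\rceil$. The reconstruction algorithm has five steps.

1. Compute a feasible chain $B_0$ by Lemma 19.
2. Sample each point of $P$ independently with probability $1/\lambda$, obtaining $S$. Compute $B=U(B_0\cup S)$ by Lemma 22.
3. Cut $B$ into pieces by Lemma 18. Locate all other points in $B$, and discard those below it. Each remaining point $p$ sees a known edge $e(p)$. Call $p$ *bad* if it sees a separator, and *good* otherwise.
4. Insert the good points, one piece at a time, as described in Section 5.4.
5. Insert the bad points by Lemma 22.

By Observation 2, a point $p$ is bad exactly when $e(p)$ is a separator or $p$ sees a separator adjacent to the piece containing $e(p)$. This can be tested in constant time.

**Lemma 23.** The expected number of bad points is $O(n/\lambda)$.

*Proof.* For $u\in P$, order the points to the right of $u$ from highest to lowest as viewed from $u$. Let $\rho^+(u)$ be the number of them that precede the first sampled one, or their total number if none is sampled. Define $\rho^-(u)$ in the same way on the left. Each of these variables $\rho$ satisfies $\Pr[\rho\ge s]\le(1-1/\lambda)^s$. Therefore
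$$\mathbb E\bigl[\max(\rho-\lambda^2,0)\bigr]\le\lambda e^{-\lambda}.$$

No sampled point sees an edge $uv$ of $B$, where $u$ is the left endpoint. A point that does see it lies to the right of $u$ or to the left of $v$. So at most $\rho^+(u)+\rho^-(v)$ points see it.

Bound each variable by $\lambda^2+\max(\rho-\lambda^2,0)$ and sum over the separators. There are always $O(n\,\alpha(n)/k)$ separators, and each variable is used at most once. The expected number of bad points is therefore at most
$$O\bigl(\lambda^2n\,\alpha(n)/k\bigr)+2n\lambda e^{-\lambda}=O(n/\lambda).\qquad∎$$

For a piece $C$, let $Q_C$ be the set of good points $p$ whose edge $e(p)$ lies on $C$. By Observation 2, these points see only edges of $C$, and they lie in its $x$-range.

**Lemma 24.**

(a) For any subsets $S_C\subseteq Q_C$, the chains $U(C\cup S_C)$, joined by the separators, form the feasible chain $U(B\cup\bigcup_CS_C)$.

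(b) If $p_i\in Q_C$ has a floor, then either all of $C$ is on or above $f_i$, or $f_i$ crosses $C$.

*Proof.* No good point sees a separator. So every separator remains an edge of the hull, and (a) follows.

For (b), suppose that $C$ is strictly below $f_i$. Since $B$ is feasible, $B(x)\ge f_i(x)$ for some $x$, say to the left of $C$. The function $B-f_i$ is concave and is negative at the first vertex of $C$. It is therefore decreasing along the separator that ends there. The line of this separator then lies strictly below $f_i$ throughout the $x$-range of $C$. So $p_i$ sees the separator, which is a contradiction. ∎

### 5.4 Algorithm for a Single Piece

Fix a piece $C$ with $m=|Q_C|\ge1$. Order $Q_C$ randomly as $q_1,\dots,q_m$, and put
$$t_j=\lfloor m/2^j\rfloor,\qquad K_j=U(C\cup\{q_1,\dots,q_{t_j}\}).$$
We run rounds $j=\lfloor\log m\rfloor+1,\dots,2,1$. Round $j$ locates the *batch* $A_j=\{q_{t_j+1},\dots,q_{t_{j-1}}\}$ in $K_j$, and inserts it by Lemma 21 to obtain $K_{j-1}$.

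All sorting is done before the rounds, for all pieces at once. One pass over each of the three sorted lists distributes it among the batches. One counting sort orders each $Q_C$ by the position of $e(p)$. Repeatedly filtering this list gives the same order on each prefix $q_1,\dots,q_{t_j}$. The total time is $O(n)$.

The piece $C$ may be much longer than a batch, so a round cannot afford to scan $K_j$. We skip the stretches that have not changed.

**Lemma 25.** The batch $A_j$ can be located in $K_j$ in time
$$O\Bigl(t_{j-1}+\sum_{p_i\in A_j}\log\bigl(1+w_i(K_j)\bigr)\Bigr).$$

*Proof.* Call a vertex of $K_j$ *new* if it is not a vertex of $C$. The *skeleton* $G$ is the chain formed by the new vertices, their neighbors on $K_j$, and the two ends of $C$. It has $O(t_j+1)$ vertices. Each edge of $G$ is either an edge of $K_j$ or a *shortcut* under a path of surviving edges of $C$.

*Building the skeleton.* The new vertices form maximal runs on $K_j$. If a new vertex $p$ is in the run between the vertices $u$ and $v$ of $C$, then $e(p)$ lies between $u$ and $v$. Otherwise $p$ would see both edges of $C$ at $u$ or at $v$, and that vertex would not be on $K_j$.

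So we scan $q_1,\dots,q_{t_j}$ in the order of $e(\cdot)$. Whenever we meet a new vertex that has not been output, we output its whole run, together with the neighbors of the run. This builds $G$ as an array in $O(t_j+1)$ time.

*Locating in the skeleton.* We need the range of vertices of $G$ on or above each floor of the batch. If all of $C$ is on or above a floor, then so is all of $G$. By Lemma 24(b), every other floor crosses $C$. By Lemma 18, it has a known position in one of two windows.

For each of the two windows, form the bit mask of these floors, look up their arrangement by Lemma 17(a), and trace $G$ through it by Lemma 9. The crossings give the required ranges. For a line with no crossing, we test one vertex. All this takes $O(|A_j|+|G|)=O(t_{j-1})$ time. Now apply Lemma 20, and note that $w_i(G)\le w_i(K_j)$.

*From the skeleton to $K_j$.* Let $p\in A_j$. If $e(p)$ is still an edge of $K_j$, we use it. If $p$ is below $G$, it is below $K_j$. If the edge of $G$ found for $p$ is an edge of $K_j$, we use that.

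In the remaining case, $e(p)$ has been deleted and $p$ sees a shortcut $uv$. We claim that $p$ sees the first or the last edge of the path above $uv$.

- If $p$ is left of $u$, it sees the first edge, which has a larger slope than $uv$. The case where $p$ is right of $v$ is symmetric.
- Otherwise, $p$ sees the edge of $C$ that spans $x(p)$, which is on the path. It also sees $e(p)$, which is not on the path. Observation 2, applied to $C$, proves the claim.

Two more tests therefore locate $p$. ∎

### 5.5 Combining the Pieces

**Lemma 26.** Step 4 takes $O(n+\Phi^*)$ expected time.

*Proof.* We have $t_{j-1}\le2t_j+1$. By Lemma 21, the insertions of round $j$ take $O(t_{j-1})$ expected time, apart from deletions. Within a piece, the values $t_{j-1}$ sum to at most $2|Q_C|$, and each vertex is deleted at most once. So everything except the logarithmic terms of Lemma 25 costs $O(n)$ over all pieces.

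To bound those terms, fix $j\ge1$ and condition on the first $t_j$ points of every piece. A piece whose rounds start later has $t_j=0$ and an empty batch. By Lemma 24(a), the chains $K_j$ of all pieces join into one feasible chain $K^{(j)}$, which the conditioning determines.

In a piece with $m$ points, each of the other points belongs to $A_j$ with probability
$$\frac{t_{j-1}-t_j}{m-t_j}\le\frac{m/2^{j-1}}{m/2}=4\cdot2^{-j}.$$
The logarithmic terms of round $j$, over all pieces, thus have expected sum at most
$$4\cdot2^{-j}\,\Phi(K^{(j)})\le4\cdot2^{-j}\,\Phi^*.$$
Summing over $j$ gives $4\Phi^*$. ∎

*Proof of Theorems 11 and 12.* The preprocessing bound is Lemma 17, together with the sorting and the construction of $\mathcal A$.

The algorithm discards a point only when it lies below a chain on points of $P$, and it inserts every other point. It therefore returns $U(P)$.

Step 1 takes $O(n)$ time. Step 2 takes $O(n+\Phi^*)$ expected time by Lemma 22, since $\mathbb E|S|=n/\lambda$. Step 3 takes $O(n+\Phi^*)$ time by Lemmas 9, 18 and 20. Step 4 takes the same expected time by Lemma 26, and so does Step 5 by Lemmas 22 and 23.

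The total is $O(n+\Phi^*)$. By Lemma 4 this is $O(n+\log N)$, and by Lemma 5 it is $O(n\log(2+\Delta))$. A reflected copy of the data structure gives the lower hull within the same bounds. ∎

## 6 Conclusion & Future Work

We have shown that the convex hull of points on preprocessed lines can be found in linear expected time. For arbitrary polygons of constant complexity, the time is linear plus the information-theoretic bound. Besides Open Problem 1, three questions remain.

First, is near-quadratic space necessary for linear reconstruction on lines? We do not know whether Corollary 13 is tight.

Second, does Theorem 11 hold for arbitrary disks? A chain can cross the upper boundary of a disk many times, and this breaks the search in Lemma 20.

Third, can the term $n$ be replaced by the worst-case number of points that must be retrieved for the given family? This would give universal optimality in the sublinear model as well.

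## A Prior Work on Uncertain Hulls and on the Tools Used

Bruce et al. [6] minimize the number of points that must be retrieved to determine the hull. De Berg et al. [5] match the optimal number $r$ of retrievals up to a constant factor, for polygons of constant complexity, in $O(r\log^3n)$ time after near-linear preprocessing. Their algorithm is faster than ours when $r$ is well below $n/\log^3n$. When $r=\Theta(n)$, their bound exceeds the cost of computing the hull from scratch.

Löffler and Raichel have also applied supersequences to sorting [19]. Aghamolaei et al. [1] recover a hull from an arbitrary supersequence of length $n$ in $n\,2^{O(\sqrt{\log\log n})}$ expected time. By Observation 6, a single stored supersequence is too long for this to help with lines.

Several of our tools adapt known ones.

- Alternating between batches of random insertions and tracing steps goes back to Seidel [23] and Clarkson, Cole and Tarjan [9]. Ezra and Mulzer [14] apply this pattern to hulls of points on lines.
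- The sampling arguments in Lemmas 16, 21 and 23 are in the style of Clarkson and Shor [10].
- Windows are a variant of Matoušek's cuttings built from levels [21].
- Cardinal et al. [8] combine cuttings with tables of small arrangements in order to encode order types.
- Lemma 4 is a planar counterpart of the lower bound for sorting overlapping intervals in [16].
- The doubling search in Lemma 20 is due to Bentley and Yao [3].
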